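\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title{A Short Proof of the Characterization of\\
Universal Glivenko-Cantelli Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Van Handel proved that four properties of a separable uniformly bounded
class of measurable functions on a standard measurable space coincide:
the universal Glivenko-Cantelli property, finiteness of all $L^1$
bracketing numbers, finiteness of all $L^1$ covering numbers, and the
absence of Boolean $\sigma$-independent sequences. We derive the full
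theorem from a single statement about ultrafilters, which involves no
measure and is proved in a page. The argument needs no approximation by
partitions, weak compactness, inner regularity, or measurable selection.
\end{abstract}

\section{Main results}
\label{sec:intro}

Consider a class $\F$ of real measurable functions on a measurable space
$(X,\X)$. For a probability measure $\mu$ on this space, let
$(X_k)_{k\ge1}$ be the coordinates of $(X,\X,\mu)^{\N}$, and write
$\mu_n=\frac1n\sum_{k=1}^n\delta_{X_k}$. One calls $\F$ a
\emph{universal Glivenko-Cantelli class} if, whatever the choice of $\mu$,
\begin{equation}
\label{eq:gc}
  \sup_{f\in\F}|\mu_n(f)-\mu(f)|\xrightarrow{n\to\infty}0
\end{equation}
outside a null set. Van Handel \cite{vH13} characterized these classes in
geometric and in combinatorial terms. Our purpose is to give a simpler
proof of his theorem, whose statement requires two definitions. The first
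has its origins in the work of Marczewski \cite{Mar48} and Rosenthal
\cite{Ros74}.

\begin{defn}
Given functions $(f_j)_{j\in\N}$ on $X$ and levels $\alpha<\beta$, say
that a point $x\in X$ \emph{realizes} the pattern $\omega\in\{0,1\}^\N$ if
$$
  f_j(x)<\alpha\ \text{ whenever }\omega_j=0,\qquad
  f_j(x)>\beta\ \text{ whenever }\omega_j=1.
$$
The sequence $(f_j)$ is \emph{Boolean $\sigma$-independent} if there are
levels $\alpha<\beta$ at which every pattern is realized by some point.
\end{defn}

\begin{defn}
For measurable $g\le h$, the \emph{bracket} $[g,h]$ consists of all
functions $f$ with $g\le f\le h$ everywhere on $X$. It is an
\emph{$\varepsilon$-bracket} for $\mu$ if $\mu(h-g)\le\varepsilon$. We
write $N_{[]}(\F,\varepsilon,\mu)$ for the least number of
$\varepsilon$-brackets that cover $\F$, and $N(\F,\varepsilon,\mu)$ for
the least number of $L^1(\mu)$-balls of radius $\varepsilon$ that do so.
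\end{defn}

The space $(X,\X)$ is \emph{standard} if $\X$ is the Borel $\sigma$-field
of a Polish topology on $X$. The class $\F$ is \emph{separable} if some
countable subclass is dense in it for the product topology of
$\mathbb{R}^X$; sequential density is not assumed.

\begin{thm}[{van Handel \cite[Theorem 1.3]{vH13}}]
\label{thm:main}
Suppose that $(X,\X)$ is standard and that the class $\F$ of measurable
functions is separable and uniformly bounded. Then each of the following
conditions implies the other three.
\begin{enumerate}
\item $\F$ has the universal Glivenko-Cantelli property.
\item $N_{[]}(\F,\varepsilon,\mu)$ is finite for all $\varepsilon>0$ and
all probability measures $\mu$.
\item $N(\F,\varepsilon,\mu)$ is finite for all $\varepsilon>0$ and all
probability measures $\mu$.
\item No sequence in $\F$ is Boolean $\sigma$-independent.
\end{enumerate}
\end{thm}

We will work with a form of independence that allows measures to be
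transported from $\{0,1\}^\N$ to $X$.

\begin{defn}
A sequence $(f_j)_{j\in\N}$ is \emph{measurably independent} if there are
levels $\alpha<\beta$ and a Borel measurable map
$\psi:\{0,1\}^\N\to(X,\X)$ such that $\psi(\omega)$ realizes $\omega$ for
every $\omega$.
\end{defn}

Recall that an \emph{ultrafilter} on a set $\G$ is a family of nonempty
subsets of $\G$ that is closed under finite intersections and contains
either $H$ or $\G\setminus H$ for each $H\subseteq\G$. By Zorn's lemma,
every family with the finite intersection property extends to an
ultrafilter. For a nonempty set $H$ of functions, $\inf H$ and $\sup H$
denote its pointwise lower and upper envelopes. All the difficulty of
Theorem \ref{thm:main} is contained in the next statement, which we prove
from first principles.

\begin{thm}
\label{thm:ultra}
Let $\G$ be a countable uniformly bounded class of measurable functions on
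a standard space $(X,\X)$, and assume that no sequence in $\G$ is
measurably independent. Then every ultrafilter on $\G$ contains sets
$H_1\supseteq H_2\supseteq\cdots$ such that
$$
  \sup H_n-\inf H_n\xrightarrow{n\to\infty}0
  \quad\text{at every point of }X.
$$
\end{thm}

The link with bracketing is immediate. Under any probability measure, the
width of $[\inf H_n,\sup H_n]$ tends to zero by bounded convergence. So
every ultrafilter has a member inside an $\varepsilon$-bracket, and this
forces finitely many $\varepsilon$-brackets to cover $\G$. The same
conclusion also rules out Boolean $\sigma$-independent sequences, which is
why no selection theorem will be needed.

Let us compare this with earlier work. The proof of $4\Rightarrow2$ in
\cite{vH13} has three stages. Brackets are built by discretizing functions
on finite partitions with small essential boundaries. When no such
partitions exist, a weak $L^2$ limit along a net of partitions produces a
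set over which the class is ``weakly dense''. That set is then split
repeatedly, using inner regularity. The implications $1,3\Rightarrow4$
require a separate construction, based on the measurable section theorem.
Partitions and weak limits are also the tools of Adams and Nobel
\cite{AN12}, who obtained finite bracketing numbers for separable
Vapnik-Chervonenkis classes. Of these steps we keep only the repeated
splitting, an idea that goes back to Rosenthal \cite{Ros74} and to
Bourgain, Fremlin and Talagrand \cite{BFT78}. We run it with the null sets
replaced by a $\sigma$-ideal read off from the ultrafilter. The splitting
property then follows from one set inclusion (Lemma \ref{lem:split}), and
one construction serves for all the implications. The short computations
in section \ref{sec:bernoulli} are adapted from \cite{vH13}, and section
\ref{sec:blum} is the classical argument of Blum \cite{Blu55} and DeHardt
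\cite{DeH71}.

The conclusion of Theorem \ref{thm:ultra} is a form of the property that
topologists call \emph{bisequentiality}. Pol \cite{Pol89} proved that
separable pointwise compact sets of Baire class one functions on a Polish
space are bisequential (see \cite[section 2]{AT15} for the statement). As
noted in \cite{ADK08}, this can also be drawn from Debs' proof
\cite{Deb87} of the Bourgain-Fremlin-Talagrand theorem. Theorem
\ref{thm:ultra} is a variant of those results, and we claim no novelty for
its statement. Refining a Polish topology and building a Cantor scheme
outside a $\sigma$-ideal are likewise standard devices of descriptive set
theory \cite{Kec95}. Our contribution is to observe that this property
yields all of Theorem \ref{thm:main}, and to supply a direct proof that
uses none of the theory of Baire class one functions.

Theorem \ref{thm:ultra} is proved in section \ref{sec:ultra}, and Theorem
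\ref{thm:main} is deduced from it in section \ref{sec:main}. The only fact
we use about standard spaces is a textbook lemma, whose short proof is
recalled in Appendix \ref{app:polish}.

\section{Proof of Theorem \ref{thm:ultra}}
\label{sec:ultra}

Let $\G$ be a countable uniformly bounded class of measurable functions on
the standard space $(X,\X)$, and let $\U$ be an ultrafilter on $\G$. In the
following definition and the two lemmas, levels $\alpha<\beta$ are fixed.

\begin{defn}
\label{defn:small}
A set $B\subseteq X$ is \emph{small} if it can be covered by countably many
sets of the form
$$
  \{\inf H\ge\alpha\}\quad\text{or}\quad\{\sup H\le\beta\},
  \qquad H\in\U,
$$
and \emph{large} otherwise. A function $f$ \emph{splits} $B$ if both
$B\cap\{f<\alpha\}$ and $B\cap\{f>\beta\}$ are large.
\end{defn}

Subsets and countable unions of small sets are small, and large sets are
nonempty.

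\begin{lem}
\label{lem:split}
If $B$ is large, then $\{f\in\G:f\text{ splits }B\}\in\U$.
\end{lem}

\begin{proof}
Let $H=\{f\in\G:B\cap\{f<\alpha\}\text{ is small}\}$. If $H$ belonged to
$\U$, then
$$
  B\subseteq\{\inf H\ge\alpha\}\cup
  \bigcup_{f\in H}\big(B\cap\{f<\alpha\}\big)
$$
would be small, because $H$ is countable. Hence $\G\setminus H\in\U$. In
the same way, $\G\setminus H'\in\U$ for
$H'=\{f\in\G:B\cap\{f>\beta\}\text{ is small}\}$. The intersection of these
two members of $\U$ is the set of functions that split $B$.
\end{proof}

In particular, any finitely many large sets are split by a common
$f\in\G$.

\begin{lem}
\label{lem:cantor}
If $X$ is large, then $\G$ contains a measurably independent sequence.
\end{lem}

\begin{proof}
By Lemma \ref{lem:polish}, there is a complete separable metric on $X$,
with Borel $\sigma$-field $\X$, for which the countably many sets
$\{f<\alpha\}$ and $\{f>\beta\}$, $f\in\G$, are closed. Starting from
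$B_\varnothing=X$, we construct functions $f_n\in\G$ and large closed sets
$B_s$, $s\in\{0,1\}^n$, for $n=1,2,\ldots$

At step $n$, use Lemma \ref{lem:split} to pick $f_n\in\G$ that splits
$B_s$ for all $s\in\{0,1\}^{n-1}$. By separability, a large closed set is a
countable union of closed sets of diameter at most $1/n$, and one of these
must be large. We can therefore choose large closed sets
$$
  B_{s0}\subseteq B_s\cap\{f_n<\alpha\},\qquad
  B_{s1}\subseteq B_s\cap\{f_n>\beta\}
$$
of diameter at most $1/n$.

For $\omega\in\{0,1\}^\N$, completeness shows that
$\bigcap_nB_{\omega_1\cdots\omega_n}$ consists of one point
$\psi(\omega)$, and this point realizes $\omega$. Patterns that share their
first $n$ coordinates have images within distance $1/n$. Thus $\psi$ is
continuous, and in particular measurable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ultra}]
By Lemma \ref{lem:cantor}, $X$ is small at all levels $\alpha<\beta$. For
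each rational pair of levels, fix a cover of $X$ as in Definition
\ref{defn:small}. List all members of $\U$ that occur in these covers as
$K_1,K_2,\ldots$, and put $H_n=K_1\cap\cdots\cap K_n\in\U$. Then
$\inf H_n$ increases to a function $\ell$, and $\sup H_n$ decreases to a
function $u\ge\ell$.

Suppose that $\ell(x)<u(x)$ for some $x$, and choose rationals with
$\ell(x)<\alpha<\beta<u(x)$. As $K_n\supseteq H_n$, we have
$(\inf K_n)(x)<\alpha$ and $(\sup K_n)(x)>\beta$ for every $n$. The cover
chosen for $(\alpha,\beta)$ then misses $x$, which is absurd. Hence
$\ell=u$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:main}

Let $(X,\X)$ and $\F$ be as in the theorem. We may assume that $X$ and $\F$
are nonempty and, after an affine rescaling, that $0\le f\le1$ for all
$f\in\F$. Add to the list the condition
\begin{enumerate}
\setcounter{enumi}{4}
\item \emph{No sequence in $\F$ is measurably independent.}
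\end{enumerate}
We show that condition 5 implies 2 and 4, that each of 1, 3, 4 implies 5,
and that 2 implies 1 and 3. This makes all five conditions equivalent.

\subsection{$5\Rightarrow2$}

Fix $\mu$ and $\varepsilon>0$, and let $\G$ be a countable dense subclass
of $\F$. A finite union of brackets is closed in $\mathbb{R}^X$, so it is
enough to cover $\G$ by finitely many $\varepsilon$-brackets.

If that is impossible, the sets $\G\setminus[g,h]$, with $[g,h]$ ranging
over all $\varepsilon$-brackets, have the finite intersection property.
They therefore belong to a common ultrafilter $\U$ on $\G$. Take
$H_n\in\U$ as in Theorem \ref{thm:ultra}. The envelopes of the countable
set $H_n$ are measurable, and by bounded convergence
$[\inf H_n,\sup H_n]$ is an $\varepsilon$-bracket for large $n$. But then
$\U$ contains the disjoint sets $H_n$ and
$\G\setminus[\inf H_n,\sup H_n]$, a contradiction.

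\subsection{$5\Rightarrow4$}

Assume condition 5, and suppose that $(f_j)$ is a Boolean
$\sigma$-independent sequence in $\F$, at levels $\alpha<\beta$. Its terms
are necessarily distinct. Apply Theorem \ref{thm:ultra} to
$\G=\{f_j:j\in\N\}$ and an ultrafilter containing all cofinite subsets of
$\G$. The resulting sets $H_n$ are infinite, so there are
$j_1<j_2<\cdots$ with $f_{j_n}\in H_n$. By $\sigma$-independence, some
point $x$ satisfies $f_{j_n}(x)<\alpha$ for odd $n$ and $f_{j_n}(x)>\beta$
for even $n$. Since $H_n$ contains both $f_{j_n}$ and $f_{j_{n+1}}$, we get
$(\sup H_n-\inf H_n)(x)>\beta-\alpha$ for all $n$, contrary to the choice
of $H_n$.

\subsection{$\{1,3,4\}\Rightarrow5$}
\label{sec:bernoulli}

Let $(f_j)$ be a measurably independent sequence in $\F$, with map $\psi$
and levels $\alpha<\beta$; necessarily $0<\alpha<\beta<1$. Condition 4
fails by definition.

Put $p=(\beta-\alpha)/2$, and let $\mu$ be the law of $\psi(\omega)$ when
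the coordinates $\omega_j$ are independent and equal to $1$ with
probability $p$. Under $\mu$, the sets $\{f_j>\beta\}$ are independent with
probability $p$, and $f_j<\alpha$ almost everywhere off $\{f_j>\beta\}$.
It follows that
$$
  \mu(|f_i-f_j|)\ge(\beta-\alpha)\,p(1-p)>0\qquad\text{for all }i\ne j,
$$
so condition 3 fails.

It also follows that $\mu(f_j)\le\alpha+p=\beta-p$. For fixed $n$, the
events
$$
  \{f_j(X_1)>\beta,\ldots,f_j(X_n)>\beta\},\qquad j\in\N,
$$
are independent and have probability $p^n>0$. Almost surely one of them
occurs, and for that index $j$ we have $\mu_n(f_j)-\mu(f_j)\ge p$. Thus,
almost surely, the supremum in \eqref{eq:gc} is at least $p$ for every $n$,
and condition 1 fails.

\subsection{$2\Rightarrow\{1,3\}$}
\label{sec:blum}

Fix $\mu$ and $\varepsilon>0$, and cover $\F$ by $\varepsilon$-brackets
$[g_i,h_i]$, $i\le N$, with endpoints truncated to $[0,1]$. Two members of
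$\F$ in the same bracket are within $\varepsilon$ in $L^1(\mu)$, which
gives condition 3. For $f\in\F\cap[g_i,h_i]$ we also have
$$
  \mu_n(g_i)-\mu(g_i)-\varepsilon\le\mu_n(f)-\mu(f)
  \le\mu_n(h_i)-\mu(h_i)+\varepsilon.
$$
By the strong law of large numbers for the $2N$ endpoints, the supremum in
\eqref{eq:gc} has upper limit at most $\varepsilon$ almost surely. Taking
$\varepsilon=1,\frac12,\frac13,\ldots$ gives condition 1, and Theorem
\ref{thm:main} is proved. \qed

\subsection{A remark about measurability}

At no point did we assume that the supremum in \eqref{eq:gc} is measurable.
Under the equivalent conditions above it is, for the following reason. Let
$\G$ be a countable dense subclass of $\F$, and let $f\in\F$. The traces on
$\G$ of the neighborhoods of $f$ extend to an ultrafilter; take $H_n$ in it
as in Theorem \ref{thm:ultra}. Each $H_n$ meets every neighborhood of $f$,
so $f\in[\inf H_n,\sup H_n]$. Any choice of $f_n\in H_n$ therefore
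converges pointwise to $f$, and by bounded convergence the supremum in
\eqref{eq:gc} may be taken over $\G$. This also shows that $\G$ is
sequentially dense in $\F$, a property for which \cite{vH13} refers to
\cite[Theorem 4D]{BFT78}.

\appendix

\section{Refining a Polish topology}
\label{app:polish}

The following lemma and its proof are classical; see
\cite[section 13.A]{Kec95}. We use only that open subspaces, closed
subspaces, finite disjoint sums and countable products of Polish spaces are
Polish.

\begin{lem}
\label{lem:polish}
Let $(X,\X)$ be standard, and let $A_1,A_2,\ldots\in\X$. There is a Polish
topology on $X$ with Borel $\sigma$-field $\X$ in which every $A_n$ is
closed.
\end{lem}

\begin{proof}
Fix a Polish topology $\tau$ that generates $\X$. Call a Polish topology
$\tau'$ \emph{admissible} if $\tau\subseteq\tau'\subseteq\X$; its Borel
$\sigma$-field is then $\X$.

The topology generated by a sequence of admissible topologies $\tau_n$ is
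admissible. Indeed, it has a countable base contained in $\X$, and it makes
$X$ homeomorphic to the diagonal of $\prod_n(X,\tau_n)$. This diagonal is
closed, because every $\tau_n$ refines the Hausdorff topology $\tau$.

Hence the family of sets that are open in some admissible topology is
closed under countable unions. It is also closed under complements: if $V$
is open in an admissible topology, the disjoint sum of the subspaces $V$
and $X\setminus V$ is again admissible. As this family contains $\tau$, it
equals $\X$. Now choose an admissible $\tau_n$ containing $X\setminus A_n$
for each $n$, and take the topology that they generate.
\end{proof}

\end{document}
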